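\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\Mat}{\mathsf A}
\newcommand{\ev}{\mathbf e}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title[The critical exponent for big forms]{Uniform Monge-Amp\`ere estimates on hermitian manifolds: the critical exponent for big forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

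\begin{abstract}
Guedj and Lu proved an $L^\infty$ a priori estimate for the equation $(\omega+dd^c\f)^n=c\mu$ when the Monge-Amp\`ere volumes of the semi-positive form $\omega$ stay away from zero. We determine what survives when $\omega$ is only assumed to be big. For densities in $L(\log L)^m$, the estimate holds for $m>n$ if $n\le3$ and for $m>2n-2$ if $n\ge4$. Neither threshold can be lowered. For the general measures of their theorem, it fails for all exponents in every dimension $n\geq 3$, even when $\omega$ is hermitian.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On a compact K\"ahler manifold of dimension $n$, Ko{\l}odziej \cite{Kol98} showed that Monge-Amp\`ere potentials are bounded as soon as the density lies in $L(\log L)^m$ with $m>n$. After the smooth hermitian equation was solved by Tosatti and Weinkove \cite{TW10}, the same threshold was reached for hermitian reference forms (see \cite{DK12,KN15,GP24}). This article is about reference forms which are neither closed nor positive.

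Let $X$ be a compact connected complex manifold of dimension $n$, with a smooth probability volume form $dV$ and a smooth semi-positive $(1,1)$-form $\omega$. For a probability measure $\mu$, we consider the equation
\begin{equation}\tag{MA}\label{MA}
(\omega+dd^c\f)^n=c\mu,\qquad \f\in\PSH(X,\omega)\cap L^\infty(X),\quad c>0.
\end{equation}
Set
\begin{align*}
v_-(\omega)&=\inf\Big\{\int_X(\omega+dd^cu)^n : u\in \PSH(X,\omega)\cap L^\infty(X)\Big\},\\
A_m(\mu)&=\sup\big\{\|\psi\|_{L^m(\mu)} : \psi\in\PSH(X,\omega),\ \sup\nolimits_X\psi=0\big\}.
\end{align*}
The main theorem of Guedj and Lu \cite[Theorem A]{GL23} assumes $v_-(\omega)>0$ and $m>n$, and bounds $\Osc_X\f$ in terms of $A_m(\mu)$ and $c/v_-(\omega)$. It applies in particular to densities in $L(\log L)^m$, $m>n$.

The hypothesis $v_-(\omega)>0$ is hard to verify, even for a hermitian metric. The condition met in geometry, for instance on resolutions of singular hermitian varieties, is that $\omega$ is \emph{big}: there is an $\omega$-psh function $\rho$ with analytic singularities such that $\omega+dd^c\rho$ dominates a hermitian form. Our main result assumes nothing else on $\omega$. Put
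$$
m_n=\begin{cases} n&\text{if } n\le3,\\ 2n-2&\text{if } n\ge4.\end{cases}
$$

\begin{thmA}
Let $\omega$ be semi-positive and big, and let $m>m_n$. Let $\mu=f\,dV$ be a probability measure with $\int_Xf\log^m(e+f)\,dV\le A$. Then \eqref{MA} has a solution, and every solution satisfies
$$
c+c^{-1}+\Osc_X\f\le T,
$$
where $T$ depends only on $(X,\omega,dV)$, $m$ and $A$.
\end{thmA}

The best range previously known for big forms was $m>2n$, due to Dang, Zhang and Zhou \cite{DZZ26}. For $n\le3$ we obtain the K\"ahler range. It cannot be enlarged, since the unbounded function $-\log(-\log|z|)$ has Monge-Amp\`ere density in $L(\log L)^m$ near $0$ for all $m<n$. One would expect the range $m>n$ in all dimensions, but this is false.

\begin{thmB}
For every $n\ge4$ there are a compact complex $n$-fold, a semi-positive big form $\omega$ on it, and a probability density $f$ lying in $L(\log L)^m$ for all $m<2n-2$, such that \eqref{MA} has no solution for $\mu=f\,dV$.
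\end{thmB}

Thus $m_n$ is the critical exponent in every dimension. We do not decide the endpoint $m=2n-2$ for $n\geq4$.

Our next result explains why Theorem A is stated in terms of the density rather than $A_m(\mu)$. Without the volume hypothesis, no exponent is large enough.

\begin{thmC}
For every $n\ge3$ there are a compact hermitian $n$-fold $(X,\omega)$ and a probability measure $\mu=f\,dV$ with $A_m(\mu)<\infty$ for all $m$, such that \eqref{MA} has no solution.
\end{thmC}

In both examples the a priori estimate itself fails. The solutions for the truncated densities $\min(f,j)$ have bounded constants and oscillation tending to infinity (see (f) in Section \ref{sec:tools}). In particular these big forms have $v_-(\omega)=0$.

The same construction shows that the relative estimate \cite[Theorem C]{GL23} can fail for hermitian forms when $n\ge4$ (Corollary \ref{cor:relative}). This answers the question raised in \cite[Remark 3.8]{GL23} in the negative.

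Here is the origin of the exponent. If the density is at most $e^L$, the sublevel sets of the solution have thickness $e^{-CL}$. The torsion terms in Stokes' formula only see sets which extend in two complex directions, and such sets have capacity at least about $L^{2-n}$. This bounds the Monge-Amp\`ere mass from below. Passing from a hermitian form to a big one costs a further factor $L^{-n}$ near the poles of $\rho$. On a threefold these poles form surfaces, whose Gauduchon metrics remove the first loss.

\medskip
\noindent\emph{Comparison with other works.}
Big forms were treated for $L^p$ densities, $p>1$, in \cite{GL23,BGL25}, and for Orlicz densities in \cite{DZZ26}. The papers \cite{BGL25,DZZ26} also allow forms which are not semi-positive, which we do not consider. In \cite{DZZ26} a Condition (I) is imposed in addition to Ko{\l}odziej's condition on the weight. Theorem B shows that some extra condition is unavoidable. Extensions of \cite[Theorem A]{GL23} which keep a volume hypothesis appear in \cite{SW25,DZZ26}. Bounds on Monge-Amp\`ere volumes are studied in \cite{GL22,AGL23}, and Xia and Zhang \cite{XZ26} showed that these volumes can be unbounded from above.

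We follow \cite{GL23} in deducing the estimate from a subsolution and the domination principle. Our treatment of torsion starts from the modified comparison principle of \cite{KN15}. The examples are built on torus bundles of the type studied by Nakamura \cite{Nak75}, and use an $L^2$ argument going back to Bombieri \cite{Bom70}.

\section{Preliminaries}

We write $dd^c=i\partial\bar\partial$, $\theta_u=\theta+dd^cu$ and $|E|=\int_EdV$. We fix a Gauduchon metric $\omega_X$. The letters $C$ and $\kappa$ denote large and small positive constants which depend only on the fixed data. Statement numbers in \cite{GL23} refer to the arXiv version.

\subsection{Pluripotential tools}\label{sec:tools}
We use the following known facts.

\smallskip
(a) \emph{Skoda's theorem} \cite{GZ17}. For a fixed smooth form $\theta$, we have $\int_Xe^{-\kappa\psi}dV\le C$ for all $\theta$-psh functions $\psi$ with $\sup\psi=0$. The same bound holds on compact subsets of a domain in $\C^d$, for psh functions $\psi\le0$ whose supremum on a fixed compact set is at least $-1$.

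(b) \emph{Contact sets} \cite[Lemma 1.2, Theorem 1.8]{GL23}. If $u\le v$ are bounded and $\theta$-psh on an open set, then $\theta_u^n\le\theta_v^n$ on $\{u=v\}$. If $\beta$ is hermitian and $h$ is continuous, the largest $\beta$-psh minorant $P_\beta(h)$ of $h$ has Monge-Amp\`ere measure carried by $\{P_\beta(h)=h\}$.

(c) \emph{Domination} \cite[Proposition 1.12]{GL23}. Let $\omega$ be big and let $u,v$ be bounded $\omega$-psh functions. If $\omega_u^n\le\lambda\omega_v^n$ on $\{u<v\}$ with $\lambda<1$, then $u\ge v$. In particular this inequality cannot hold on all of $X$.

(d) \emph{Hermitian equations} \cite{KN15,Ngu16}, \cite[Lemma 3.3]{GL23}. Let $\beta$ be hermitian and let $g$ be a measurable function between two positive constants. The equations $\beta_u^n=cg\,dV$ (for some $c>0$) and $\beta_u^n=e^{\lambda u}g\,dV$ (for any $\lambda>0$) have continuous solutions. If $|E|>0$, there is a $\beta$-psh function $v$ with
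$$
-1\le v\le0,\qquad \beta_v^n\ge\kappa|E|^{-1/2}\mathbf 1_E\,dV .
$$

(e) If $0\le\theta\le C\omega_X$, and $u$ is bounded and $\theta$-psh with $\theta_u^n=g\,dV$, then $\int_Xg^{1/n}dV\le C$. This follows by applying the mixed inequality \cite[Lemma 1.3]{GL23} to $(C\omega_X+dd^cu)\wedge\omega_X^{n-1}$.

(f) \emph{Truncation.} Let $\omega$ be big and let $f$ be a probability density. By \cite[Theorem B]{GL23} there are bounded solutions of $\omega_{\f_j}^n=c_j\min(f,j)\,dV$ with $\sup\f_j=0$. By (c), the sequence $c_j$ decreases. If a subsequence of $(\f_j)$ is uniformly bounded, then \eqref{MA} is solvable for $\mu=f\,dV$. Indeed the envelope argument in the proof of \cite[Theorem 3.7]{GL23} gives a bounded solution with constant $\lim c_j$, and (c) rules out $\lim c_j=0$.

\subsection{A comparison inequality}

The next lemma is a variant of \cite[Theorem 0.2]{KN15} in which the error term is kept.

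\begin{lemma}\label{lem:comp}
Let $\beta$ be hermitian, $n\ge3$, and let $u,v$ be bounded $\beta$-psh functions.

{\rm(i)} There are homogeneous polynomials $P,Q$ of degrees $n-2$ and $n-3$, depending only on $n$, such that
$$
\int_{\{u<v\}}(\beta_v^n-\beta_u^n)\le\int_{\{u<v\}}(v-u)\big(dd^c\beta\wedge P(\beta_u,\beta_v)+d\beta\wedge d^c\beta\wedge Q(\beta_u,\beta_v)\big).
$$

{\rm(ii)} There are $\sigma\in(0,1)$ and $C_0$, depending only on $\beta$, such that if $v$ is $\frac12\beta$-psh, then
$$
\int_{\{u<v\}}(\beta_u+\beta_v)^n\le C_0\int_{\{u<v\}}\beta_u^n+C_0\int_{\{u<v-3\sigma\}}(v-u)\,\beta^2\wedge(\beta_u+\beta_v)^{n-2}.
$$
\end{lemma}

\begin{proof}
Put $V=\max(u,v)$ and $S=\sum_{j=0}^{n-1}\beta_u^j\wedge\beta_V^{n-1-j}$. By (b), $\beta_V^n\ge\beta_u^n$ on $\{u\ge v\}$. Hence
$$
\int_{\{u<v\}}(\beta_V^n-\beta_u^n)\le\int_Xdd^c(V-u)\wedge S=\int_X(V-u)\,dd^cS.
$$
We have $d\beta_u=d\beta_V=d\beta$, and $V=v$ on the plurifine open set $\{u<v\}$. Expanding $dd^cS$ therefore gives (i).

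For (ii), apply (i) to $u$ and $(u+v)/2$. Since $\beta\le2\beta_v$, we get the stated inequality with the last integral taken over all of $\{u<v\}$. On $\{v-3\sigma\le u<v\}$ its integrand is at most $12\sigma(\beta_u+\beta_v)^n$. For small $\sigma$ this part is absorbed by the left-hand side.
\end{proof}

\subsection{Thickness of sublevel sets}

We need to know how the modulus of continuity of a solution depends on the density. We follow the scheme of \cite{DDG14,KN19} and track the constants.

\begin{lemma}\label{lem:modulus}
Let $\beta$ be hermitian and $\sigma>0$. There is $C$ with the following property. If $u$ is bounded and $\beta$-psh with $\beta_u^n\le e^\Lambda dV$, $\Lambda\ge1$, then $\Osc u\le C\Lambda$, and $|u(x)-u(y)|\le\sigma$ whenever $d(x,y)\le e^{-C\Lambda}$.
\end{lemma}

\begin{proof}
Assume $\sup u=0$. We claim that for $V$ bounded and $\beta$-psh, and $0<\e\le1$,
\begin{equation}\label{eq:stab}
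|\{u<V\}|\le\kappa\e^{2n}e^{-2\Lambda}\quad\Longrightarrow\quad u\ge V-\e(1+\Osc V).
\end{equation}
We may assume that $E=\{u<V\}$ has positive volume. Take $v$ as in (d) and put $V'=(1-\e)V+\e(v+\inf V)\le V$. Then $\beta_{V'}^n\ge2e^\Lambda dV$ on $E\supset\{u<V'\}$, so $u\ge V'$ by (c). This proves \eqref{eq:stab}. Taking $V=-C\Lambda$ and $\e=1$, and using (a), we get the bound on $\Osc u$.

Let $R_tu$ be Demailly's regularization of $u$ at scale $t$ \cite{Dem94}. By \cite[Lemma 4.1]{KN19} there is $K=K(X,\beta)$ such that, for small $t$ and $\delta$, the function $R_tu+Kt^2\geq u$ increases with $t$, and for $b>0$
$$
u_{\delta,b}=\inf_{0<t\le\delta}\big(R_tu+Kt^2+Kt-b\log(t/\delta)\big)
$$
is $(1+K(b+\delta))\beta$-psh. Note that $u\le u_{\delta,b}\le R_\delta u+2K\delta$. Since $\|\nabla u\|_{L^1}\le C$, we also have $\|R_\delta u-u\|_{L^1}\le C\delta$.

Take $b=e^{-N\Lambda}$ with $N$ large, and $\delta=b^{2n+2}$. For a suitable $C_1$, the $\beta$-psh function
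$$
V=(1+2Kb)^{-1}u_{\delta,b}-C_1b\Lambda
$$
satisfies $V\le R_\delta u-b$. Hence $|\{u<V\}|\le Cb^{2n+1}$. By \eqref{eq:stab} with $\e=b$ we get $u_{\delta,b}\le u+C_2b\Lambda$, with $C_2$ independent of $N$.

It follows that at each point the infimum defining $u_{\delta,b}$ is attained at some $t\ge t_0:=\delta e^{-C_2\Lambda}$. By monotonicity,
$$
0\le R_{t_0}u+Kt_0^2-u\le C_2b\Lambda\le\sigma/2
$$
for $N$ large. The lemma follows, because $R_{t_0}u$ is $C\Lambda t_0^{-1}$-Lipschitz.
\end{proof}

\section{Uniform a priori estimates}

\subsection{A lower bound for the mass}

In this subsection $\beta=\omega_X$ and $n\ge3$, and $\sigma,C_0$ are given by Lemma \ref{lem:comp}. Let $\W$ be the convex set of $\frac12\beta$-psh functions $w$ with $0\le w\le\sigma$, and put
$$
\capa(E)=\sup_{w\in\W}\int_E\beta_w^n .
$$

Cover $X$ by finitely many coordinate unit balls $B$ such that $4B$ lies in the chart. Let $h$ be psh on $4B$ with $|h|\le C$. The function $\max(h,C(|z|^2-5))$ equals $h$ on $2B$, and equals a fixed smooth function outside $3B$. After a cut-off, we find an element of $\W$ equal to $\kappa h+\text{const}$ on $2B$. We call it an \emph{extension} of $h$.

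\begin{lemma}\label{lem:thin}
There is $\kappa_0>0$ with the following property. Let $\Lambda,\ell\ge1$, and let $E\subset X$ be an open set whose $e^{-\Lambda}$-neighbourhood $E'$ satisfies
$$
\capa(E')\le\kappa_0\Lambda^{2-n}\ell^{-2}.
$$
Then there is $w\in\W$ such that
$$
\beta^2\wedge S\le Ce^{-\ell/2}\beta_w^2\wedge S\quad\text{on }E,
$$
for every product $S=\beta_{u_1}\wedge\dots\wedge\beta_{u_{n-2}}$ with $u_j$ bounded and $\beta$-psh.
\end{lemma}

\begin{proof}
\emph{Projections of $E$ are small.} Fix a ball $B$ and indices $i<j$. Write $z=(z',z'')$ with $z'=(z_i,z_j)$, and let $F\subset\C^2$ be the projection of $E\cap B$. We claim that $F$ has Lebesgue measure at most $e^{-\ell}$. The argument is an anisotropic form of that of Alexander and Taylor \cite{AT84}.

If the claim fails, choose a compact set $K_0\subset E\cap B$ whose projection $F_0$ has measure at least $e^{-\ell}$. Let $K\subset E'\cap2B$ be the closed euclidean $\kappa e^{-\Lambda}$-neighbourhood of $K_0$. On $\PP^2\times\PP^{n-2}$ consider the K\"ahler form
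$$
\gamma=\ell^{-1}\gamma'+\Lambda^{-1}\gamma'',
$$
where $\gamma',\gamma''$ are the Fubini-Study forms.

Let $u$ be $\gamma$-psh with $u\le0$ on $K$. For $z'\in F_0$, the function $\Lambda u(z',\cdot)$ is $\gamma''$-psh and nonpositive on a ball of radius $\kappa e^{-\Lambda}$. By (a), $u_1(z'):=\sup_{z''}u(z',z'')\le C$ on $F_0$. The function $\ell u_1$ is $\gamma'$-psh, so a second use of (a) gives $u_1\le C$ on $\PP^2$.

Hence the extremal function $V$ of $K$, which is the regularized supremum of all such $u$, satisfies $0\le V\le C$. The measure $\gamma_V^n$ is carried by $K$ (see \cite{GZ17}) and has mass $\int\gamma^n\ge\kappa\Lambda^{2-n}\ell^{-2}$. Add to $V$ the standard potential of $\gamma$ on $4B$ and take an extension. This gives $\capa(K)\ge\kappa\Lambda^{2-n}\ell^{-2}$, a contradiction if $\kappa_0$ is small.

\smallskip
\emph{Construction of $w$.} The function $e^{\ell/2}\mathbf 1_F$ has $L^2$-norm at most $1$. By \cite{Kol98} there is a psh function $h_{ij}(z')$ on $\{|z'|<4\}$ with $|h_{ij}|\le C$ and
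$$
(dd^ch_{ij})^2=e^{\ell/2}\mathbf 1_F\,dd^c|z_i|^2\wedge dd^c|z_j|^2.
$$
View $h_{ij}$ as a function on $4B$. Let $w$ be the average of the extensions of the $h_{ij}$, over all balls and all pairs $i<j$. On the open set $E\cap B$,
$$
\beta_w^2\wedge S\ge\kappa\sum_{i<j}(dd^ch_{ij})^2\wedge S=\frac\kappa2e^{\ell/2}(dd^c|z|^2)^2\wedge S.
$$
This proves the lemma, since $\beta\le Cdd^c|z|^2$ on $B$.
\end{proof}

\begin{prop}\label{prop:mass}
Let $u$ be bounded and $\beta$-psh with $\beta_u^n\le e^LdV$, $L\ge3$. Then
$$
\int_X\beta_u^n\ge\kappa L^{2-n}(\log L)^{-2}.
$$
\end{prop}

\begin{proof}
Assume $\inf u=0$ and put $c=\int_X\beta_u^n$. By Lemma \ref{lem:modulus}, $u$ is continuous. Moreover there is $\Lambda=CL$ such that $u\le\Lambda$ and the $e^{-\Lambda}$-neighbourhood of $\{u<s\}$ lies in $\{u<s+\sigma\}$ for all $s$. Set
$$
M(s)=\sup_{w\in\W}\int_{\{u<s\}}(\beta_u+\beta_w)^n\ \ge\ \capa(\{u<s\}).
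$$
For $0\le s\le\Lambda+1$, Lemma \ref{lem:comp}(ii) with $v=s+w$ gives
$$
M(s)\le C_0c+C\Lambda\sup_{w\in\W}\int_{\{u<s-2\sigma\}}\beta^2\wedge(\beta_u+\beta_w)^{n-2}.
$$

Suppose that $M(s-\sigma)\le\e_0:=\kappa_0\Lambda^{2-n}\ell^{-2}$, where $\ell\geq1$ will be chosen below. Lemma \ref{lem:thin} applies to $E=\{u<s-2\sigma\}$ and provides $w'\in\W$. On $E$ the last integrand is then at most $Ce^{-\ell/2}(\beta_u+\beta_{(w+w')/2})^n$. Therefore
$$
M(s)\le C_0c+C_1\Lambda e^{-\ell/2}M(s-\sigma)=C_0c+\tfrac12M(s-\sigma),
$$
with the choice $\ell=2\log(2C_1\Lambda)$.

We have $M(0)=0$. If $2C_0c\le\e_0$, induction gives $M(s)\le2C_0c$ for all multiples $s\le\Lambda+1$ of $\sigma$. One of these exceeds $\Lambda$, and for it $M(s)\ge\int_X\beta^n$. In all cases $2C_0c\ge\min(\e_0,\int_X\beta^n)$.
\end{proof}

\subsection{Subsolutions for big forms}

We now assume that $\omega$ is big. To prove the a priori estimate in Theorem A we may pull everything back by a modification. Indeed its Jacobian is bounded, so $A$ is only multiplied by a constant.

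After resolving the singularities of $\rho$, adding small logarithmic poles along the exceptional divisors, and rescaling $\omega_X$, we may thus assume that
$$
\omega+dd^c\rho\ge2\omega_X,\qquad \rho=\sum_ia_i\tau_i+\text{smooth}\le0 .
$$
Here $a_i>0$, $\tau_i=\log|s_i|^2\le-1$, and $s_i$ is a defining section of a smooth connected hypersurface $Z_i$. Blowing up a point if necessary, we assume there is at least one $Z_i$.

\begin{prop}\label{prop:sub}
Let $L\ge3$ and $0\le g\le e^L$ with $\int_Xg\,dV\le1$. There is $u\in\PSH(X,\omega)$ with $-1\le u\le0$ and
$$
\omega_u^n\ge\kappa L^{-m_n}(\log L)^{-2n-3}g\,dV\quad\text{on }\{\rho>-L\}.
$$
\end{prop}

\begin{proof}
Put $\theta=\omega+L^{-1}\omega_X$. It suffices to find a continuous $\theta$-psh function $w$ such that $w\le S:=C\log^2L$ on $X$ and
\begin{equation}\label{eq:w}
w\ge-S,\qquad\theta_w^n\ge\kappa L^{-m_n}(\log L)^{-3}g\,dV\qquad\text{on }\{\rho>-L\}.
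\end{equation}
Indeed $2\omega+dd^c(w+\rho/L)\ge\theta_w$, so we can then take
$$
u=(2S+2)^{-1}\max(w+\rho/L-S,\,-2S-2).
$$

\smallskip
\emph{Step 1. The case $n\ne3$.} Solve $(\omega_X+dd^cU)^n=c(1+g)\,dV$ with $\sup U=0$. By (e), $c\le C$, and so $U\ge-CL$ by Lemma \ref{lem:modulus}. If $n\ge4$, Proposition \ref{prop:mass} gives $c\ge\kappa L^{2-n}(\log L)^{-2}$. If $n\le2$, the total mass equals $\int_X\omega_X^n$ because $\omega_X$ is Gauduchon, so $c\ge\kappa$. In both cases $w=U/L$ satisfies \eqref{eq:w}.

\smallskip
\emph{Step 2. An auxiliary equation on threefolds.} From now on $n=3$. Put $\rho_i=\rho-\e\tau_i-C$, with $\e>0$ small and $C$ large. We can arrange that each $\rho_i\le-1$ has poles along all the $Z_j$ and satisfies $\omega+dd^c\rho_i\ge\omega_X$. The function $\rho^*=\max_i\rho_i$ is comparable to $\min_i\tau_i$ and to $\rho-1$.

Let $\eta=\kappa_1(L\log L)^{-3}$, where $\kappa_1\le1$ will be fixed at the end. Using (d), solve
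$$
\theta_w^3=\eta\,e^{w/\log L}(1+g)\,dV.
$$
By (e) and Jensen's inequality, $\int_Xw\,dV\le C\log^2L$. Hence $w\le C\log^2L$. We claim that
\begin{equation}\label{eq:claim}
w\ge-2-\log(-\rho^*).
\end{equation}
This gives $w\geq-C\log L$ on $\{\rho>-L\}$, and therefore \eqref{eq:w}. We assume that \eqref{eq:claim} fails and derive a contradiction.

\smallskip
\emph{Step 3. Localization near one surface.} Let $x_0$ minimize $w+\log(-\rho^*)$, and put $R=-\rho^*(x_0)\ge1$. Then $w(x_0)<-2$. Choose $i$ with $\rho_i(x_0)=-R$, and set
$$
W=R(w-w(x_0))-\rho_i-R.
$$
Then $W(x_0)=0$. With $t=-\rho^*/R$, the choice of $x_0$ gives
$$
W\ge R(t-1-\log t)+\e\big(\max\nolimits_j|\tau_j|-|\tau_i|\big)\ge0.
$$
Let $G=\{W<a R\}$ for a small constant $a\in(0,1)$. On $G$ we have $t\ge1/2$, so $\max_j|\tau_j|\ge\kappa R$ and $|\tau_i|\ge(\kappa-a/\e)R$. We can thus fix $a$ so that
\begin{equation}\label{eq:G}
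\tau_i\le-2aR\quad\text{and}\quad w<0\qquad\text{on }G.
\end{equation}

By Gauduchon's theorem on the surface $Z_i$, there is a hermitian form $\beta\le\omega_X$ on $X$ with $dd^c(\beta|_{Z_i})=0$. Put
$$
U=P_\beta(\min(W,aR)).
$$
Then $0\le U\le aR$ and $U(x_0)=0$. Fix $\e'\in(0,\frac12]$ such that $\e'\tau_i$ is $\beta$-psh. By \eqref{eq:G}, the function $\e'(\tau_i+2aR)$ lies below the obstacle, hence below $U$. Therefore
\begin{equation}\label{eq:confine}
\{U<\e'aR\}\subset\{\tau_i<-aR\}.
\end{equation}

On $G$ the smooth form $\Theta=R\theta+dd^c\rho_i$ dominates $\beta$, and $\Theta_W=R\theta_w$. By (b) and \eqref{eq:G},
\begin{equation}\label{eq:MAU}
\beta_U^3\le\eta R^3(1+g)\,dV+\mathbf 1_{\{U=aR\}}\beta^3,\qquad\text{so}\quad\int_{\{U<aR\}}\beta_U^3\le2\eta R^3.
\end{equation}

Let $\sigma$ be the constant of Lemma \ref{lem:comp} for $\beta$, and put $\sigma_1=\frac14\min(\sigma,\e'a)$. By Lemma \ref{lem:modulus}, $U\le\sigma_1$ on a ball of radius $e^{-C(L+\log R)}$ centred at $x_0$. This ball lies in $\{\tau_i<-aR\}$, so $R\le C(L+\log R)$. Thus $R\le CL$, and $U\le\sigma_1$ on a coordinate ball $B=\{|z|\le e^{-C_1L}\}$ centred at $x_0$.

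\smallskip
\emph{Step 4. Comparison with a logarithmic pole.} Let $\chi$ be a cut-off function of fixed size, equal to $1$ near $x_0$ and supported in $\{|z|<1\}$. For $1\le h\le R$ put
$$
v_h=2\sigma_1+\kappa\frac hL\max(\chi\log|z|+C_1L,\,0).
$$
Since $R\le CL$, we can fix $\kappa$ so that $v_h$ is $\frac12\beta$-psh and $v_h\le3\sigma_1h<\e'aR$. Moreover
$$
B\subset\{U<v_h\},\qquad\int_B\beta_{v_h}^3\ge\kappa(h/L)^3.
$$

First take $h=1$. The set $\{U<v_1-3\sigma\}$ is empty, so Lemma \ref{lem:comp}(ii) and \eqref{eq:MAU} give $\kappa L^{-3}\le\eta R^3$. In other words,
\begin{equation}\label{eq:Rlarge}
R\ge\kappa\,\kappa_1^{-1/3}\log L.
\end{equation}

Next take $h=R$, and apply Lemma \ref{lem:comp}(i). By \eqref{eq:confine}, its error term is an integral over a subset of $\{|s_i|<r\}$, where $r=e^{-aR/2}$. Use finitely many charts in which $Z_i=\{z_3=0\}$. The coefficient of $dz_1\wedge d\bar z_1\wedge dz_2\wedge d\bar z_2$ in $dd^c\beta$ is $O(|z_3|)$. By the Cauchy-Schwarz inequality, on $\{|s_i|<r\}$ we get
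$$
\pm dd^c\beta\le C\big(r\beta^2+r^{-1}\beta\wedge dd^c|z_3|^2\big)\le Cr\,\beta\wedge\big(\beta+dd^c\log(|z_3|^2+r^2)\big).
$$

The functions $U$, $v_R$ and $\log(|z_3|^2+r^2)$ are $O(R)$. By the Chern-Levine-Nirenberg inequality, the term containing $dd^c\beta$ is at most $CrR^3$. The term containing $d\beta\wedge d^c\beta$ is at most $Cr^2R$, since $Q$ is a constant. Using \eqref{eq:MAU} and dividing by $R^3$, we obtain
$$
\kappa L^{-3}\le2\eta+Ce^{-aR/2}.
$$
The constants $\kappa$, $C$ and $a$ in Steps 3 and 4 do not depend on $\kappa_1$. By \eqref{eq:Rlarge}, the last inequality is false for every $L\ge3$ once $\kappa_1$ is small. This proves \eqref{eq:claim}.
\end{proof}

\subsection{Proof of Theorem A}

Let $(\f,c)$ solve \eqref{MA} with $\sup\f=0$. The hypothesis on $f$ gives $\mu(\{f\le C\})\ge1/2$, so $\int_Xf^{1/n}dV\ge\kappa$. By (e), $c\le C$.

\smallskip
\emph{A subsolution adapted to $\f$.} Put $\ell=\max(\log(e+f),-\rho,-\f)$. For $\psi\le0$, distinguishing whether $f\ge e^{-\kappa\psi/2}$ or not, we find
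$$
f|\psi|^m\le Cf\log^m(e+f)+Ce^{-\kappa\psi}.
$$
By (a), $\int_X\ell^md\mu\le C_1$. The sets $E_j=\{2^j\le\ell<2^{j+1}\}$, $j\ge0$, thus carry $\mu$ and satisfy $\mu(E_j)\le C_12^{-jm}$.

Put $\e=(m-m_n)/(n+2)$. Apply Proposition \ref{prop:sub} to $g=C_1^{-1}2^{jm}f\mathbf 1_{E_j}$ with $L=C2^j$. We obtain $\omega$-psh functions $u_j$ with $-1\le u_j\le0$ and
$$
\omega_{u_j}^n\ge\kappa\,2^{j(m-m_n-\e)}\mu\quad\text{on }E_j.
$$
The convex combination $u=(1-2^{-\e})\sum_j2^{-j\e}u_j$ satisfies $\omega_u^n\ge\kappa2^{-jn\e}\omega_{u_j}^n$ for each $j$. Hence
$$
-1\le u\le0,\qquad\omega_u^n\ge\kappa\,\ell^{\e}\mu .
$$

\emph{Conclusion.} Since $\ell\ge1$, (c) gives $c\ge\kappa$. Choose $S\le C$ with $\kappa S^\e\ge2c$. On $\{\f<u-S\}$ we have $\ell\ge S$, and so $\omega_\f^n\le\frac12\omega_u^n$. By (c), $\f\ge u-S\ge-1-S$.

This estimate applies uniformly to the normalized truncations of $f$. Existence therefore follows from (f). \qed

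\section{Optimality}

\subsection{A torus bundle with expanding monodromy}

Fix $p\ge2$. Let $\T=\C^p/\Z[i]^p$, with flat K\"ahler form $\omega_\T$, and consider the automorphism
$$
\Mat(x_1,\dots,x_p)=(x_2,\dots,x_p,x_1+x_2).
$$
The polynomial $t^p-t-1$ is irreducible \cite{Sel56} and has a root $\lambda>1$. The vector $\ev=(1,\lambda,\dots,\lambda^{p-1})$ satisfies $\Mat\ev=\lambda\ev$.

\begin{lemma}\label{lem:equi}
There is $N_0$ with the following property. Let $B\subset\T$ be a ball of small radius $\delta$, let $x\in\T$, and let $R\ge\delta^{-N_0}$. Then the proportion of the disc $\{|t|<R\}$ on which $x+t\ev\in B$ lies between $\kappa\delta^{2p}$ and $C\delta^{2p}$.
\end{lemma}

\begin{proof}
Liouville's inequality gives $|q\cdot\ev|\ge\kappa|q|^{1-p}$ for $0\ne q\in\Z[i]^p$. The mean over our disc of the character indexed by $q$ is therefore $O(|q|^{p-1}/R)$. Squeeze $\mathbf 1_B$ between two smooth bump functions at scale $\delta$ and expand them in Fourier series. The nonconstant terms contribute $O(\delta^{1-p}/R)$.
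\end{proof}

Let $Y$ be the quotient of $\C\times\T$ by the maps
$$
(\zeta,x)\mapsto(\zeta+a+ib,\Mat^{-a}x),\qquad a,b\in\Z.
$$
It is a torus bundle over the elliptic curve $\Gamma=\C/\Z[i]$. Take a smooth compactly supported function $\chi\ge0$ which is positive on $[0,1]$, and put
$$
\vartheta=\sum_{a\in\Z}\chi(\operatorname{Re}\zeta-a)\,(\Mat^a)^*\omega_\T .
$$
This semi-positive form descends to $Y$. It is positive on the fibres and vanishes in the direction $\partial/\partial\zeta$.

We add a variable $\xi$ and work on $\C^2\times\T$, with coordinates $(\zeta,\xi,x)$. For $L$ large and $t$ in the unit disc $\D$, put
$$
\gamma(t)=(t,L^{-1/2}t\ev)\in\C\times\T,\qquad P_t=\{|\zeta|<2\}\times B(\gamma(t),e^{-L}).
$$
Let $\nu_L$ be the average over $t\in\D$ of the normalized Lebesgue measures of the sets $P_t$. It is a probability measure with density at most $e^{CL}$.

\subsection{Quasi-psh functions on thin tubes}

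We show that $L\vartheta$-psh functions which are bounded above on a large region are only of size $(\log L)^C$ on most of the tube carrying $\nu_L$.

\begin{lemma}\label{lem:L2}
Let $\Omega\subset\C^d$ be a bounded pseudoconvex domain and let $K\subset\Omega$ be compact. There is $C_1$ such that the following holds for all small $r,\delta>0$. If $V\le0$ is psh on $\Omega$ and $\sup_KV\ge-1$, then the set
$$
\Sigma=\Big\{z\in K:\sup_{B(z,r)}V\le-C_1|\log\delta|\Big\}
$$
can be covered by $C|\log r|\,\delta^{2-2d}$ balls of radius $\delta$.
\end{lemma}

\begin{proof}
Put $\Lambda=|\log r|$ and pick $z_0\in K$ with $V(z_0)\ge-1$. The Ohsawa-Takegoshi theorem \cite{OT87} gives a holomorphic function $F$ with
$$
F(z_0)=1,\qquad\int_\Omega|F|^2e^{-2\Lambda V}\le Ce^{2\Lambda}.
$$
For a suitable $C_2$, the function $G=\Lambda^{-1}\log|F|-C_2$ is negative on a fixed connected neighbourhood of $K$, and $G(z_0)=-C_2$. The mean value inequality gives $G(z)\le C+\sup_{B(z,r)}V$.

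Let $z\in\Sigma$, and suppose that $F$ has no zero in $B(z,\delta/2)$. Harnack's inequality gives $G\le-\kappa C_1|\log\delta|$ on $B(z,\delta/4)$. This contradicts (a) if $C_1$ is large. So $\Sigma$ lies within distance $\delta/2$ of $\{F=0\}$.

Near $K$ the current $dd^cG$ has bounded mass, so this zero set has area at most $C\Lambda$. By Lelong's lower bound for the area in a ball, its $\delta/2$-separated subsets near $K$ have at most $C\Lambda\delta^{2-2d}$ points.
\end{proof}

\begin{prop}\label{prop:tube}
Fix $q\ge1$. There is $N$ such that the following holds for all large $L$, with $k=\lceil N\log L\rceil$. Let $\psi\le0$ be $L\vartheta$-psh on
$$
\mathcal D=\{|\zeta|<8k\}\times\{|\xi|<8\}\times\T .
$$
Assume that $\psi\ge-k^3$ at some point with $|\zeta|,|\xi|\le1$. Then the mean of $|\psi|^q$ over $P_t$ is at most $k^{10q}$, for all $t\in\D$ outside a set of area at most $L^{-2q}$.
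\end{prop}

\begin{proof}
For $j\in\{0,k\}$ put
$$
\Psi_j(\xi,x)=\sup_{|\zeta-j|\le1}\psi(\zeta,\xi,x).
$$
This function is $CL(\Mat^j)^*\omega_\T$-psh. The function $\psi\le0$ is subharmonic in $\zeta$. Apply the three circles theorem with radii $1,2k,4k$, centred first at $0$ and then at $k$. Since $\log(4k)/\log2\le k$, we get
\begin{equation}\label{eq:had}
k\Psi_0\le\Psi_k,\qquad k\Psi_k\le\Psi_0.
\end{equation}
Put $\delta=L^{-q-1}$. Choose $N$ so large that $\lambda^k\delta L^{-1/2}\ge(\delta L^{-1/2})^{-N_0}$.

\smallskip
\emph{Step 1. For each ball $B\subset\T$ of radius $L^{-1/2}$, we have $\Psi_k\ge-k^6$ at some point of $\D\times\Mat^{-k}B$.}

By hypothesis $\Psi_0(\xi_0,x_0)\ge-k^3$ for some $(\xi_0,x_0)$ with $|\xi_0|\le1$. Let $B_0=B(x_0,L^{-1/2})$, and apply (a) in the coordinates $(\xi,\sqrt L(x-x_0))$. We find that $\Psi_0\ge-k^5$ on $\D\times B_0$, outside a subset of relative measure $Ce^{-\kappa k^2}$.

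A fixed proportion of $B_0$ is foliated by discs parallel to $\ev$ of radius $\kappa L^{-1/2}$. The map $\Mat^k$ dilates them by $\lambda^k$. By Lemma \ref{lem:equi}, the set $B_0\cap\Mat^{-k}B$ has relative measure at least $\kappa L^{-p}$ in $B_0$. This exceeds $Ce^{-\kappa k^2}$ for large $L$, and we conclude by \eqref{eq:had}.

\smallskip
\emph{Step 2. The curve $\gamma$ rarely meets the deep points of $\Psi_k$.}

Cover $\T$ by $CL^p$ balls $B=B(x_B,L^{-1/2})$. For each of them use the coordinates $(\xi,y)$, where $y=\sqrt L(\Mat^kx-x_B)$. By Step 1, Lemma \ref{lem:L2} applies with $d=p+1$ and $r=e^{-2L}$ to
$$
V=\frac{\Psi_k+C(|y|^2-4)}{2k^6},\qquad\Omega=\{|\xi|,|y|<2\},\qquad K=\{|\xi|,|y|\le1\}.
$$
Call a point of $K$ \emph{deep} if $\Psi_k\le-k^8$ on the ball of radius $r$ around it. The deep points of $K$ are covered by $CL\delta^{-2p}$ balls of radius $\delta$.

If $\gamma(t)$ lies in one of these balls, then $t$ lies in a given disc of radius $\delta$, and $\lambda^kL^{-1/2}t\ev$ lies in a given ball of $\T$ of radius $\delta L^{-1/2}$. By Lemma \ref{lem:equi}, such $t$ fill an area at most $C\delta^2(\delta L^{-1/2})^{2p}$. The set of $t$ for which $\gamma(t)$ is deep therefore has area at most
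$$
CL^p\cdot L\delta^{-2p}\cdot\delta^{2+2p}L^{-p}=CL\delta^2\le L^{-2q}.
$$

\emph{Step 3. Conclusion.} Suppose that $\gamma(t)$ is not deep. We have $\|\Mat^{-k}\|\le L^C$. By \eqref{eq:had}, there is thus a point within distance $e^{-L}/2$ of $\gamma(t)$ at which $\Psi_0\ge-k^9$. So $\psi\ge-k^9$ at some point of $P_t$. Rescale $P_t$ to unit size and apply (a) on its double. The mean of $|\psi|^q$ over $P_t$ is then at most $Ck^{9q}\le k^{10q}$.
\end{proof}

\begin{coro}\label{cor:tube}
Let $\psi$ be a bounded function as in Proposition \ref{prop:tube}, with $q=1$. If $(L\vartheta+dd^c\psi)^{p+2}\ge a\nu_L$, then $a\le Ck^{11(p+2)}L^{-p}$.
\end{coro}

\begin{proof}
The set $E=\{\psi>-k^{11}\}$ satisfies $\nu_L(E)\ge1/2$. Use the coordinates $(\zeta,\xi,z)$, where $z=\sqrt Lx-\xi\ev$. The measure $\nu_L$ is carried by
$$
K=\{|\zeta|,|\xi|\le2,\ |z|\le e^{-L/2}\}\subset\Omega=\{|\zeta|,|\xi|<4,\ |z|<1\}.
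$$
The Bedford-Taylor capacity of this product of balls in $\Omega$ is $CL^{-p}$. The function $V=\max(\psi,-k^{11})+CL|x|^2$ is psh on $\Omega$, and $|V|\le Ck^{11}$. Hence
$$
\frac a2\le\int_{K\cap E}(L\vartheta+dd^c\psi)^{p+2}\le\int_K(dd^cV)^{p+2}\le Ck^{11(p+2)}L^{-p}.
$$
\end{proof}

In the rest of this section, $j$ runs over the integers larger than a fixed large $j_0$.

\subsection{Proof of Theorem C}

Take $p=n-1$, $X=Y$ and $\omega=dd^c|\zeta|^2+\vartheta$. Let $\mu_L$ be the image of $\nu_L$ under $(\zeta,\xi,x)\mapsto[\zeta,x]$. Let $\mu$ be the probability measure proportional to $\sum_j2^{-j}\mu_{2^j}$.

\smallskip
\emph{Integrability.} Fix $q\geq1$, and let $\phi$ be $\omega$-psh with $\sup\phi=0$. For large $L$, Proposition \ref{prop:tube} applies to $\psi=\phi+|\zeta|^2-64k^2\le\phi$, viewed as a function independent of $\xi$. The density of $\mu_L$ is at most $e^{CL}$, so (a) gives $\|\phi\|_{L^{2q}(\mu_L)}\le CL$ for all $L$. Using the Cauchy-Schwarz inequality on the exceptional set of parameters $t$, we obtain
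$$
\int_X|\phi|^qd\mu_L\le C_q(\log L)^{10q}.
$$
Therefore $A_q(\mu)^q\le C_q\sum_j2^{-j}j^{10q}<\infty$.

\smallskip
\emph{Non-existence.} Let $y\ne0$ be a linear form on $\C^p$ with $y(\ev)=0$. The function $\log|y(x)|$ is psh near $\{|\zeta|\le2\}\times\{0\}\subset\C\times\T$, and it is at most $C-L$ on the support of $\nu_L$. So it is not locally integrable for the lift of $\mu$. By the Chern-Levine-Nirenberg inequality, no positive multiple of $\mu$ is the Monge-Amp\`ere measure of a bounded $\omega$-psh function. \qed

\subsection{Proof of Theorem B}

\emph{The manifold and the form.} Take $p=n-2$. Let $\mathcal N$ be a line bundle of degree $-1$ on $\Gamma$. Give it a metric whose squared norm, in a trivialization over the universal cover, is
$$
e^\tau=|w|^2e^{\pi|\zeta|^2}.
$$
Let $S\to\Gamma$ be the ruled surface obtained by adding a section at infinity to $\mathcal N$. The form $\alpha=dd^c\log(1+e^\tau)$ extends smoothly to $S$. It is semi-positive, and positive along the fibres. Put
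$$
X=Y\times_\Gamma S,\qquad\omega=\alpha+\vartheta,\qquad\rho=\tfrac12\big(\tau-\log(1+e^\tau)\big).
$$
Then $\dim X=n$. The form $\omega$ is big, because
$$
\omega+dd^c\rho\ge\tfrac12(\alpha+\pi\,dd^c|\zeta|^2)+\vartheta>0 .
$$

\emph{The density.} Setting $w=e^{10\xi-L/2}$ defines a local biholomorphism $\C^2\times\T\to X$, under which
$$
\tau=20\operatorname{Re}\xi+\pi|\zeta|^2-L .
$$
The image of $\{|\zeta|,|\xi|\le1\}$ contains $\{\tau=-L\}$. Let $\mu_L$ now denote the image of $\nu_L$ under this map. It is supported in $\{|\tau+L|\le C\}$ and has density at most $e^{CL}$.

Let $f\,dV$ be the probability measure proportional to
$$
\sum_jj^{12n}\,2^{j(2-2n)}\mu_{2^j}.
$$
The summands have disjoint supports. Hence, for $m<2n-2$,
$$
\int_Xf\log^m(e+f)\,dV\le C\sum_jj^{12n}2^{j(m+2-2n)}<\infty .
$$

\emph{Non-existence.} Suppose that $(\f,c)$ solves \eqref{MA}. Constants may now depend on $\f$. The function $\Phi=\f+\log(1+e^\tau)$ is $\vartheta$-psh on $\{\tau<\infty\}$, and in particular subharmonic in $w$. So $M(t)=\sup_{\{\tau=t\}}\Phi$ is convex and increasing. It is bounded on $(-\infty,0]$, and thus
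$$
M(t)\le M(-L)+C\,\frac{(t+L)_+}{L}\qquad\text{for }t\le0.
$$
On $\mathcal D$ we have $\tau+L\le Ck^2$. For large $L$, the function
$$
\psi=L(\Phi-M(-L))-Ck^2
$$
therefore satisfies the hypotheses of Proposition \ref{prop:tube}. Moreover $L\vartheta+dd^c\psi$ is the pull-back of $L\omega_\f$. For $L=2^j$, Corollary \ref{cor:tube} gives
$$
c\,L^n\,j^{12n}L^{2-2n}\le Cj^{11n}L^{2-n}.
$$
This is impossible for large $j$. \qed

\subsection{Relative estimates}

Assume that $v_-(\omega)>0$, and let $\rho$ be $\omega$-psh. Consider densities $f\le Ce^{-C\rho}$ which are bounded in some Orlicz class, and solutions with bounded constants $c$. Then \cite[Theorem C]{GL23} gives a uniform lower bound for $\f-\sup\f-\rho/2$. The volume hypothesis cannot be dropped here either.

\begin{coro}\label{cor:relative}
Let $n\ge4$, let $X,\omega,\rho$ be as in the proof of Theorem B, and consider the hermitian form $\beta=\omega+\pi\,dd^c|\zeta|^2$. There are bounded probability densities $f_j\le Ce^{-C\rho}$, uniformly bounded in $L(\log L)^{1/2}$, such that the bounded solutions of
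$$
\beta_{\f_j}^n=c_jf_j\,dV,\qquad\sup\f_j=0,
$$
satisfy $c_j\to0$ and $\inf_X(\f_j-\rho/2)\to-\infty$.
\end{coro}

\begin{proof}
Let $f_j\,dV$ be proportional to $\sum_{j_0<i\le j}2^{-i}\mu_{2^i}$. The stated bounds on $f_j$ follow from those on $\mu_L$.

The function $\Phi=\f_j+\tau+\log(1+e^\tau)$ satisfies $\vartheta_\Phi=\beta_{\f_j}$ where $\tau$ is finite. The associated convex function $M$ has slopes in $[1,2]$. So Corollary \ref{cor:tube} applies to $\psi=\Phi-M(-L)-Ck^2$ with $L=2^j$ and $C$ independent of $j$. It gives $c_j\le Cj^{11n}2^{j(3-n)}\to0$.

Suppose that $\f_j\ge\rho/2-b$ along a subsequence, for a constant $b$. Put $v=\max(\frac34\rho+1,\inf\f_j)$. On $\{\f_j<v\}$ we have $\rho>-4(b+1)$, so $f_j$ is uniformly bounded there. On the same set $\beta_v^n\ge4^{-n}\beta^n$. For large $j$, (c) gives $\f_j\ge\frac34\rho+1$. This contradicts $\sup\f_j=\sup\rho=0$.
\end{proof}

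\begin{thebibliography}{DDG14}

\bibitem[AT84]{AT84} H. Alexander, B. A. Taylor, \emph{Comparison of two capacities in $\C^n$}, Math. Z. 186 (1984).

\bibitem[AGL23]{AGL23} D. Angella, V. Guedj, C. H. Lu, \emph{Plurisigned hermitian metrics}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem[Bom70]{Bom70} E. Bombieri, \emph{Algebraic values of meromorphic maps}, Invent. Math. 10 (1970).

\bibitem[BGL25]{BGL25} S. Boucksom, V. Guedj, C. H. Lu, \emph{Volumes of Bott-Chern classes}, Peking Math. J. (2025).

\bibitem[DZZ26]{DZZ26} Q.-T. Dang, L. Zhang, B. Zhou, \emph{Uniform estimates for complex Monge-Amp\`ere equations II: Hermitian manifolds}, arXiv:2610.39259.

\bibitem[Dem94]{Dem94} J.-P. Demailly, \emph{Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection}, Aspects Math. E26, Vieweg, 1994.

\bibitem[DDG14]{DDG14} J.-P. Demailly, S. Dinew, V. Guedj, H. H. Pham, S. Ko{\l}odziej, A. Zeriahi, \emph{H\"older continuous solutions to Monge-Amp\`ere equations}, J. Eur. Math. Soc. 16 (2014).

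\bibitem[DK12]{DK12} S. Dinew, S. Ko{\l}odziej, \emph{Pluripotential estimates on compact Hermitian manifolds}, Adv. Lect. Math. 21 (2012).

\bibitem[GL22]{GL22} V. Guedj, C. H. Lu, \emph{Quasi-plurisubharmonic envelopes 2: Bounds on Monge-Amp\`ere volumes}, Algebr. Geom. 9 (2022).

\bibitem[GL23]{GL23} V. Guedj, C. H. Lu, \emph{Quasi-plurisubharmonic envelopes 3: Solving Monge-Amp\`ere equations on hermitian manifolds}, J. Reine Angew. Math. 800 (2023); arXiv:2107.01938.

\bibitem[GZ17]{GZ17} V. Guedj, A. Zeriahi, \emph{Degenerate complex Monge-Amp\`ere equations}, EMS Tracts Math. 26, 2017.

\bibitem[GP24]{GP24} B. Guo, D. H. Phong, \emph{On $L^\infty$ estimates for fully non-linear partial differential equations}, Ann. of Math. 200 (2024).

\bibitem[Kol98]{Kol98} S. Ko{\l}odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998).

\bibitem[KN15]{KN15} S. Ko{\l}odziej, N. C. Nguyen, \emph{Weak solutions to the complex Monge-Amp\`ere equation on Hermitian manifolds}, Contemp. Math. 644 (2015).

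\bibitem[KN19]{KN19} S. Ko{\l}odziej, N. C. Nguyen, \emph{Stability and regularity of solutions of the Monge-Amp\`ere equation on Hermitian manifolds}, Adv. Math. 346 (2019).

\bibitem[Nak75]{Nak75} I. Nakamura, \emph{Complex parallelisable manifolds and their small deformations}, J. Differential Geom. 10 (1975).

\bibitem[Ngu16]{Ngu16} N. C. Nguyen, \emph{The complex Monge-Amp\`ere type equation on compact Hermitian manifolds and applications}, Adv. Math. 286 (2016).

\bibitem[OT87]{OT87} T. Ohsawa, K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987).

\bibitem[Sel56]{Sel56} E. S. Selmer, \emph{On the irreducibility of certain trinomials}, Math. Scand. 4 (1956).

\bibitem[SW25]{SW25} H. Sun, Z. Wang, \emph{Degenerate complex Monge-Amp\`ere type equations on compact Hermitian manifolds and applications II}, arXiv:2506.07336.

\bibitem[TW10]{TW10} V. Tosatti, B. Weinkove, \emph{The complex Monge-Amp\`ere equation on compact Hermitian manifolds}, J. Amer. Math. Soc. 23 (2010).

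\bibitem[XZ26]{XZ26} M. Xia, K. Zhang, \emph{A counterexample to the bounded mass property}, arXiv:2608.21053.

\end{thebibliography}

\end{document}
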